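# Bourgain–Brezis estimates in high and infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Brezis proved that Hodge systems on $\mathbb R^n$ with data in $L^n$ have solutions that are both bounded and regular, although the critical Sobolev embedding fails. We show that this phenomenon is governed by the scalar isoperimetric inequality and does not depend on the dimension. For a log-concave measure, a co-exact form whose size is controlled by the isoperimetric profile is the codifferential of a bounded $m$-form, with a constant depending only on $m$. This gives a Bourgain–Brezis theorem on Wiener space, and an $L^1$ logarithmic Sobolev inequality for differential forms. For Lebesgue measure, we prove that the best constant for $m$-forms is asymptotic to the isoperimetric constant if and only if $m=o(n/\log n)$. In that range round spheres are asymptotically extremal. The proofs use transport and a maximum principle in place of Fourier analysis.

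**Keywords:** Hodge systems, isoperimetric inequalities, log-concave measures, Wiener space, optimal constants.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The transport step. 4. Properties of the weights $u_j$. 5. Completion of the proof of Theorem 1.1. 6. Solving Hodge systems with subgaussian data. 7. Estimating $K_{n,m}$.

## 1. Introduction

### 1.1. The main results

Let $1\le m\le n-1$, and let $\delta$ be the adjoint of the exterior derivative on $\mathbb R^n$. Bourgain and Brezis [8, 9] proved that, for every $m$-form $\varphi$ with coefficients in $\dot W^{1,n}$, there is an $m$-form $\psi$ such that
$$\delta\psi=\delta\varphi,\qquad \|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^n}\le C_n\|\delta\varphi\|_{L^n}.\tag{1.1}$$
The Hodge star turns this into the usual statement for $d$ on forms of degree $l=n-m$. Bousquet, Russ, Wang and Yung [10] extended (1.1) to critical Triebel–Lizorkin spaces under a restriction on $l$. The recent preprints [2, 3, 13] remove that restriction for large families of spaces. The $L^\infty$ part of (1.1) has simpler proofs and many variants; see [5, 14, 19, 25, 26].

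When $m=1$, the $L^\infty$ part is the dual form of the isoperimetric inequality. It therefore has a counterpart for any measure, in any dimension, with the best constant. When $m\ge2$, there is no coarea formula. The known proofs use slicing, dyadic decompositions or Littlewood–Paley theory, and they are tied to a fixed finite dimension. We ask whether isoperimetry nevertheless controls Hodge systems, and we show that it does.

Call a probability measure $\mu=e^{-V}dx$ on $\mathbb R^n$ *admissible* if $V$ is smooth and convex and its derivatives of order at least two are bounded. These bounds never enter our estimates. From now on, $\delta$ is the adjoint of $d$ in $L^2(\mu)$, and forms carry the Euclidean norm in which the $dx_I$ are orthonormal. The isoperimetric profile and the Cheeger constant are
$$I(v)=\inf\{\operatorname{Per}_\mu(E):\mu(E)=v\},\qquad \mathfrak h=\inf_{0<v\le1/2}\frac{I(v)}v .$$
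One has $\mathfrak h>0$ by [7]. We measure the data by
$$[f]_q=\sup_{0<\mu(E)\le1/2}\ \frac{\mu(E)}{I(\mu(E))}\Big(\frac1{\mu(E)}\int_E|f|^q\,d\mu\Big)^{1/q}.$$
For Lebesgue measure and $q<n$, the analogous quantity is equivalent to the weak $L^n$ norm. Finally, put $L=-(d\delta+\delta d)$.

**Theorem 1.1.** *Let $1\le m\le n$, let $q=10^8m$, and let $\mu$ be admissible. Let $\varphi$ be a smooth compactly supported $m$-form and $f=\delta\varphi$. There exists an $m$-form $\psi$ such that*
$$\delta\psi=f,\qquad \|\psi\|_{L^\infty}\le Cm^2[f]_q,\tag{1.2}$$
*where $C$ is an absolute constant. Under the normalization $\mathfrak h=1$, $[f]_q\le1$, there is a solution with $\|\psi\|_{L^\infty}\le Cm^2$ which also satisfies, for all integers $N\ge0$ and all $p\in[q,\infty)$,*
$$\|L^Nd\psi\|_{L^p(\mu)}\le C_{m,N,p}\big(1+\|f\|_{L^{kp}(\mu)}^k\big),\qquad k=4N+2.\tag{1.3}$$
*No constant depends on $n$ or on $\mu$.*

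The canonical solution $\psi_0=d(-L)^{-1}f$ is closed. Thus (1.3) says that the correction $\psi-\psi_0$ is smooth to all orders as soon as the moments of $f$ are controlled.

We can now let $n\to\infty$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{\mathbb N}$, where $m$-forms take values in $\Lambda^m\ell^2$ (see [24]). Let $\mathbb D^{k,p}$ be the Sobolev spaces of Malliavin calculus. We write $\|f\|_{\exp L^2}$ for the least $a$ such that $\int e^{|f|^2/a^2}\le2$.

**Theorem 1.2.** *Let $f$ be an $(m-1)$-form on $(\mathbb R^{\mathbb N},\gamma)$ with $\|f\|_{\exp L^2}\le1$. Assume that $\delta f=0$, or that $\int f\,d\gamma=0$ if $m=1$. There exists an $m$-form $\psi$ such that*
$$\delta\psi=f,\qquad\|\psi\|_{L^\infty}\le Cm^{5/2},\qquad\|\psi\|_{\mathbb D^{1,p}}\le C_{m,p}\quad(1<p<\infty).$$
*Moreover, $\|\psi-\psi_0\|_{\mathbb D^{k,p}}\le C_{m,k,p}$ for all $k$ and $p$.*

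The class $\exp L^2$ plays the role of $L^n$, in two respects.

- The canonical solution obeys no such bound. For $m=1$, the function $f=\sqrt n\,\operatorname{sgn}(x_1)\mathbf 1_{\{|x|\le\sqrt n/2\}}$ on $\mathbb R^n$ is bounded in $\exp L^2$, but Mehler's formula gives $|\psi_0(0)|\ge c\sqrt n$.
- The exponent $2$ cannot be lowered. When $n=m$, the bounded solution is unique. If $\varphi$ is a unit bump translated to infinity, then $\delta\varphi\to0$ in $\exp L^\alpha$ for every $\alpha<2$.

On the dual side, we extend to forms the embedding $W^{1,1}(\gamma)\subset L\sqrt{\log L}$ of Ledoux [20]. We use the norm $\|\omega\|_{L\sqrt{\log L}}=\sup\{\int|\omega|g\,d\mu:\|g\|_{\exp L^2}\le1\}$.

**Theorem 1.3.** *Let $\mu$ be a probability measure on $\mathbb R^n$ with a log-concave density, and let $\Omega$ be the interior of its support. Assume that $\operatorname{Ent}_\mu(u^2)\le2\rho^2\int|\nabla u|^2d\mu$ for all smooth functions $u$. For every smooth compactly supported $(m-1)$-form $\alpha$ on $\mathbb R^n$, there is a form $\omega$ on $\Omega$ such that*
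$$d\omega=d\alpha,\qquad\|\omega\|_{L\sqrt{\log L}(\mu)}\le Cm^{5/2}\rho\,\|d\alpha\|_{L^1(\mu)}.$$

Uniform measures on convex bodies are allowed. According to the preprint [23], one can take for $\rho$ an absolute multiple of the subgaussian constant of $\mu$.

Finally, we return to Lebesgue measure. Let $K_{n,m}$ be the least constant such that, for every $m$-form $\varphi\in C_c^\infty$, some $\psi$ satisfies $\delta\psi=\delta\varphi$ and $\|\psi\|_{L^\infty}\le K_{n,m}\|\delta\varphi\|_{L^n}$. Let $\beta_n$ be the volume of the unit ball. The isoperimetric inequality says that $K_{n,1}$ equals
$$\Sigma_n=\big(n\beta_n^{1/n}\big)^{-1}\sim(2\pi en)^{-1/2}.$$

**Theorem 1.4.** *Let $1\le m=m(n)\le n-1$. As $n\to\infty$,*
$$\frac{K_{n,m}}{\Sigma_n}\to1\quad\text{if and only if}\quad\frac{m\log n}{n}\to0 .$$
*In that case, every closed $m$-form $T$ whose coefficients are finite measures satisfies*
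$$|\langle T,\varphi\rangle|\le(1+o(1))\,\Sigma_n\,|T|(\mathbb R^n)\,\|\delta\varphi\|_{L^n}\qquad(\varphi\in C_c^\infty),\tag{1.4}$$
*uniformly in $T$ and $\varphi$, and round spheres of dimension $n-m$ are asymptotically extremal.*

Brezis and Van Schaftingen [11] began the study of optimal constants in such inequalities, and related them to isoperimetry in the plane. They considered curves, that is $m=n-1$, a case which (1.4) does not cover. Dimension-free estimates for forms are known in $L^p$ for $1<p<\infty$; see [4, 15, 24]. To our knowledge, the endpoint estimates above are new for every $m\ge2$.

### 1.2. An overview of the strategy

Let $P_t=e^{tL}$. As in [9, 10], we build the solution one scale at a time, from coarse to fine. Passing from a solution for $P_{t}f$ to a solution for $P_{t/2}f$ adds a form of size about $\sqrt t\,|f|$. These increments are not summable in $L^\infty$, so we have to correct them without changing the codifferential.

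Our corrections have the form $-\delta(\xi\wedge\psi)$, where $\xi$ is a vector field. Such a term transports $\psi$ along $\xi$. It decreases $|\psi|$ at the rate $\delta\xi$, and it can increase $|\psi|$ by stretching, at a rate at most $\sqrt m\,|\nabla\xi|$. Here $|\nabla\xi|$ is the Hilbert–Schmidt norm, which the heat flow controls in any dimension. Proposition 3.1 makes this precise by a Bellman function argument, in the spirit of [4, 12]. It reduces each step to one scalar inequality.

That inequality is solved with two kinds of fields. Where $\sqrt t\,|f|$ is large, we use the bounded field supplied by the scalar isoperimetric inequality. Where it is small, we keep a reserve below the final bound, and spend a fixed fraction of it at each scale. The reserve $u_j$ is built from the $q$-th root of a resolvent of $|f|^q$, and recalls the $\ell^p$ convolutions of [10]. A large $q$ makes $u_j$ superharmonic enough to pay for the stretching.

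For Theorem 1.4 we work on the dual side, with a similar reserve. Following an idea of Almgren [1], we select an extremal cycle and use its first variation. A monotonicity argument of the type of [17] shows that the cycle is spread out enough for the sharp scalar Sobolev inequality to apply.

We leave two questions open.

**Open problem 1.5.** *Does (1.2) hold for every $q>m$, with a constant depending only on $m$ and $q$?*

**Open problem 1.6.** *Is there an analogue of Theorem 1.3 for cochains on the discrete cube?*

Section 2 collects the tools. Sections 3 and 4 prepare the proof of Theorem 1.1, which is given in Section 5. Theorems 1.2 and 1.3 are proved in Section 6, and Theorem 1.4 in Section 7. Unless stated otherwise, $C$ and the constants implied by $\lesssim$ are absolute.

## 2. Preliminaries

In Sections 2–5, $\mu$ is admissible, $L^p$ norms refer to $\mu$, and $\bar u=\int u\,d\mu$.

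### 2.1. The heat semigroup on forms

We identify vector fields with $1$-forms, and write $\iota_i$ for contraction with the $i$-th basis vector. Then $\delta=-\sum_i\iota_i(\partial_i-\partial_iV)$. Cartan's formula gives
$$L=\Delta-\nabla V\cdot\nabla-\mathcal R,\qquad\mathcal R=\sum_{i,j}\partial_{ij}V\,dx_i\wedge\iota_j\ge0.\tag{2.1}$$
For a vector field $\xi$, the Leibniz rule gives
$$\delta(\xi\wedge\omega)=(\delta\xi)\,\omega-\nabla_\xi\omega+\sum_i\partial_i\xi\wedge\iota_i\omega-\xi\wedge\delta\omega.\tag{2.2}$$
If $\omega$ has degree $m$, the matrix $Q_\omega=(\langle\iota_i\omega,\iota_j\omega\rangle)_{i,j}$ satisfies
$$0\le Q_\omega\le|\omega|^2\mathrm{Id},\qquad\operatorname{tr}Q_\omega=m|\omega|^2,\qquad|Q_\omega|\le\sqrt m\,|\omega|^2.\tag{2.3}$$

Let $C_b^\infty$ be the class of smooth forms that are bounded together with all their spatial derivatives. We use three standard facts. They follow from the essential self-adjointness of $L$ and the Feynman–Kac formula for the diffusion with Lipschitz drift $-\nabla V$; see [4, 6, 18].

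1. On functions, $P_t$ is a symmetric Markov semigroup. On forms, $|P_t\omega|\le P_t|\omega|$. For $t>0$, $P_t$ maps $L^\infty$ into $C_b^\infty$.
2. $P_t$ commutes with $d$ and $\delta$ on their maximal $L^2$ domains.
3. Consider a system $\partial_rX=LX+\nabla_\zeta X+\mathcal MX+F$ on a compact time interval. If the initial value and the coefficients $\zeta,\mathcal M,F$ are in $C_b^\infty$, uniformly and continuously in time, then it has a solution in $C_b^\infty$. Continuity in time is meant locally in space.

By the first fact and the Cauchy–Schwarz inequality, for $\kappa>0$,
$$\frac{|P_t\omega|^2}{P_t\kappa}\le P_t\frac{|\omega|^2}\kappa.\tag{2.4}$$
We write $R_t=(1-tL)^{-1}=t^{-1}\int_0^\infty e^{-s/t}P_s\,ds$.

The next lemma is the reverse Poincaré inequality of [6], written for forms. It also holds for Lebesgue measure, with the same proof.

**Lemma 2.1.** *If $\omega$ is a bounded $l$-form and $1<r\le2$, then*
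$$|dP_t\omega|^2\le\frac{l+1}{r(r-1)t}\,(P_t|\omega|^r)^{2/r}.\tag{2.5}$$
*Consequently, for $1<p<\infty$, the operators $dP_t$ and $\delta P_t$ have norm at most $C_{l,p}t^{-1/2}$ on $L^p$.*

*Proof.* Put $\omega_s=P_{t-s}\omega$. By (2.1), after the usual regularization of $|\omega_s|$ at its zeros,
$$\frac d{ds}P_s|\omega_s|^r\ge r(r-1)P_s\big(|\omega_s|^{r-2}|\nabla\omega_s|^2\big)\ge r(r-1)\frac{(P_s|\nabla\omega_s|)^2}{P_s|\omega_s|^{2-r}}.$$
The denominator is at most $(P_t|\omega|^r)^{(2-r)/r}$. Also, $\sqrt{l+1}\,P_s|\nabla\omega_s|\ge P_s|d\omega_s|\ge|dP_t\omega|$. Integration over $[0,t]$ gives (2.5). The bound for $dP_t$ follows with $r=\min(p,2)$, and the bound for $\delta P_t$ follows by duality. ∎

### 2.2. Two consequences of isoperimetry

Here we assume $\mathfrak h=1$. The first lemma is the classical scalar case.

**Lemma 2.2.** *Let $H\ge0$ be bounded, with $\int_EH\,d\mu\le I(\mu(E))$ whenever $\mu(E)\le1/2$. Then $\bar H\le1$, and there is a vector field $Z$ with $|Z|\le1$ and $\delta Z=H-\bar H$. The hypothesis holds if $H\le1$. It also holds if $H=(R_t|f|^q)^{1/q}$, with $f$ bounded and $[f]_q\le1$.*

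*Proof.* Among the sets of measure $v$, choose one on which $H$ is largest. This gives $\bar H\le I(v)/v$ for all $v\le1/2$, so $\bar H\le1$.

Every set $E$ satisfies $\int_E(H-\bar H)\,d\mu\le\operatorname{Per}_\mu(E)$. This is clear if $\mu(E)\le1/2$. Otherwise the integral equals $\int_{E^c}(\bar H-H)\,d\mu\le\mu(E^c)\le\operatorname{Per}_\mu(E)$. By the coarea formula, $\int(H-\bar H)u\,d\mu\le\int|\nabla u|\,d\mu$ for $u\in C_c^\infty$. The Hahn–Banach theorem gives $Z$.

If $H\le1$, the hypothesis follows from $\mathfrak h=1$. For the last assertion, note that $R_t\mathbf 1_E$ takes values in $[0,1]$ and has integral $\mu(E)$. Hence
$$\int_ER_t|f|^q\,d\mu=\int|f|^qR_t\mathbf 1_E\,d\mu\le\sup_{\mu(E')=\mu(E)}\int_{E'}|f|^q\,d\mu,$$
and Hölder's inequality concludes. ∎

The second lemma is a weighted version of a spectral comparison in [15].

**Lemma 2.3.** *For $m$-forms with $m\ge1$, one has $\|R_t\omega\|_2\le(1+t/8)^{-1}\|\omega\|_2$.*

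*Proof.* Let $\omega\in C_c^\infty$. Cheeger's inequality, applied to each coefficient, gives $\|\omega-\bar\omega\|_2\le2\|\nabla\omega\|_2$. Let $\alpha=\sum_i(x_i-\bar x_i)\iota_i\bar\omega$. Then $d\alpha=m\bar\omega$, and the same inequality gives $\|\alpha\|_2\le2\sqrt m\,|\bar\omega|$. From $m|\bar\omega|^2=\int\langle\delta\omega,\alpha\rangle\,d\mu$ we get $|\bar\omega|\le2\|\delta\omega\|_2$. Therefore, by (2.1),
$$\|\omega\|_2^2\le4\|\nabla\omega\|_2^2+4\|\delta\omega\|_2^2\le8\int\langle-L\omega,\omega\rangle\,d\mu .$$
The spectral theorem concludes. ∎

## 3. The transport step

In the following statement, $Y$ is the current solution and $\varepsilon S$ is the increment. The functions $U$ and $U'$ are the reserves before and after the step.

**Proposition 3.1.** *Let $\tau>0$, $B\ge1$ and $0<\varepsilon\le10^{-5}/B$. Let $Y,S$ be $m$-forms, $\eta$ a vector field, and $U,U',b,\kappa$ nonnegative functions. Assume that all of these are bounded, as are $\delta Y,\delta S,\delta\eta,\nabla\kappa$ and $1/\kappa$. Put*
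$$\mathcal C=|S|+b+\kappa+\frac{m|\eta|^2}{\tau\kappa}+\frac{\tau|\nabla\kappa|^2}{\kappa},$$
*and assume that*
$$U,U',\kappa\le B,\qquad|U-U'|\le10^3\kappa,\qquad m|P_\tau\eta|^2\le B\tau P_\tau\kappa,\tag{3.1}$$
$$|Y|^2+2\varepsilon U\le1,\qquad\sqrt\tau\max\big(|\delta Y|,|\delta Y+\varepsilon\delta S|\big)\le\varepsilon b,\tag{3.2}$$
$$\delta\eta+U-U'\ge10\,\mathcal C.\tag{3.3}$$
*Then there is an $(m+1)$-form $G$, with $\|G\|_p\le2\varepsilon\|P_\tau\eta\|_p$ for all $p\ge1$, such that $Y'=P_{2\tau}(Y+\varepsilon S)-\delta G$ satisfies*
$$|Y'|^2+2\varepsilon P_{2\tau}U'\le1.$$

*Proof.* For $0\le r\le\tau$, a tilde denotes the action of $P_{\tau+r}$. Put $\xi=\tilde\eta$ and $\phi=\delta\tilde Y+(\varepsilon r/\tau)\,\delta\tilde S$. By (3.2), $\sqrt\tau\,|\phi|\le\varepsilon\tilde b$.

**Step 1: the evolution.** Let $X$ solve
$$\partial_rX=LX+\frac\varepsilon\tau\Big(\tilde S-(\delta\xi)X+\nabla_\xi X-\sum_i\partial_i\xi\wedge\iota_iX+\xi\wedge\phi\Big),\qquad X(0)=P_\tau Y.\tag{3.4}$$
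The coefficients are in $C_b^\infty$, because $\delta$ commutes with the semigroup. Set $e=\delta X-\phi$. By (2.2), the expression in parentheses equals $\tilde S-\delta(\xi\wedge X)-\xi\wedge e$. Applying $\delta$, we find
$$\partial_re=Le-\frac\varepsilon\tau\,\delta(\xi\wedge e),\qquad e(0)=0.$$
The form $e$ and its spatial derivatives grow at most linearly, so we may integrate by parts:
$$\frac12\frac d{dr}\|e\|_2^2\le-\|de\|_2^2+\frac\varepsilon\tau\|\xi\|_\infty\|e\|_2\|de\|_2 .$$
By Young's inequality and Gronwall's lemma, $e=0$. Duhamel's formula now gives
$$X(\tau)=P_{2\tau}(Y+\varepsilon S)-\delta G,\qquad G=\frac\varepsilon\tau\int_0^\tau P_{\tau-r}(\xi\wedge X)\,dr.\tag{3.8}$$

**Step 2: the Bellman function.** Let $\Theta=m|P_\tau\eta|^2/(\tau P_\tau\kappa)$. By (2.4) and (3.1),
$$\frac{m|\xi|^2}{\tau\tilde\kappa}\le P_r\Theta\le\min\Big(B,\ P_{\tau+r}\frac{m|\eta|^2}{\tau\kappa}\Big).\tag{3.5}$$
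Define
$$W=\Big(1-\frac r\tau\Big)\big(\tilde U-P_r\Theta\big)+\frac r\tau\,\tilde U'+\frac{m|\xi|^2}{\tau\tilde\kappa},\qquad\Phi=\frac{|X|^2-1}2+\varepsilon W.$$
Then $|W|\le2B$, $W(0)=P_\tau U$ and $W(\tau)\ge P_{2\tau}U'$. By (3.2), $\Phi(0)\le0$.

Both $\xi$ and $\tilde\kappa$ solve the heat equation. Since $\mathcal R\ge0$,
$$(\partial_r-L)\frac{|\xi|^2}{\tilde\kappa}\le-2D,\qquad D=\tilde\kappa\,|\nabla(\xi/\tilde\kappa)|^2.$$
Hence
$$\tau(\partial_r-L)W\le\tilde U'-\tilde U+P_r\Theta-2mD.\tag{3.6}$$
Next, take the scalar product of (3.4) with $X$. The diffusion produces the term $-|\nabla X|^2$, which absorbs the term containing $\nabla_\xi X$. With (2.3), we obtain
$$\frac\tau\varepsilon(\partial_r-L)\frac{|X|^2}2\le\big(|\tilde S|+|\xi||\phi|\big)|X|+\Big(-\delta\xi+\sqrt m\,|\nabla\xi|+\frac{\varepsilon|\xi|^2}{4\tau}\Big)|X|^2.\tag{3.7}$$

**Step 3: the maximum principle.** Consider a point where $0\le\Phi\le\varepsilon B$. There $\big||X|^2-1\big|\le6\varepsilon B\le10^{-4}$. By (3.3) and (3.1),
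$$-(\delta\xi)|X|^2+\tilde U'-\tilde U\le\tilde\kappa-9\tilde{\mathcal C}.$$
By (3.5), $|\xi|^2\le B\tau\tilde\kappa\le B^2\tau$. Thus
$$|\xi||\phi||X|+\frac{\varepsilon|\xi|^2}{4\tau}|X|^2\le\tilde b+\tilde\kappa .$$
Finally, $|\nabla\xi|\le\sqrt{\tilde\kappa D}+|\xi||\nabla\tilde\kappa|/\tilde\kappa$. Hence, by (2.4),
$$\sqrt m\,|\nabla\xi||X|^2\le mD+\tilde\kappa+\frac{m|\xi|^2}{\tau\tilde\kappa}+\frac{\tau|\nabla\tilde\kappa|^2}{\tilde\kappa}\le mD+\tilde{\mathcal C}.$$
We also have $2|\tilde S|+\tilde b+2\tilde\kappa+P_r\Theta\le2\tilde{\mathcal C}$. Adding (3.6) and (3.7) therefore gives $(\partial_r-L)\Phi\le0$ at this point.

The right-hand sides of (3.6) and (3.7) are bounded above everywhere. So $(\partial_r-L)\Phi\le c\,\Phi$ on the whole set $\{\Phi>0\}$, for some finite $c$ depending on the data. Since $L(1+|x|^2)\le c'(1+|x|^2)$, the maximum principle for bounded subsolutions applies, and $\Phi\le0$.

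In particular $|X|\le2$, which gives the bound on $G$ in (3.8). At $r=\tau$ we get the bound on $Y'=X(\tau)$. ∎

## 4. Properties of the weights $u_j$

In this section and the next, $f$ is as in Theorem 1.1, $\mathfrak h=1$ and $[f]_q\le1$. The general case of (1.2) follows by dilation and homogeneity. Put
$$\tau_j=10^4m\,256^{-j},\qquad f_j=P_{2\tau_j}R_{\tau_j}f\quad(j\ge0),\qquad A=10^3\sqrt m .$$
For $j\ge1$, define
$$H_j=(R_{\tau_{j-1}}|f|^q)^{1/q},\qquad w_j=R_{\tau_{j-1}}\big((|f|-4^j)_+^q\big)+2^{-qj^2},$$
$$z_j=\sqrt{\tau_j}\,w_j^{1/q},\qquad u_j=z_j\big(1+(z_j/A)^q\big)^{-1/q}.$$
Since $|f|$ is bounded and Lipschitz, $u_j$ is $C^2$, and $1/u_j$, $\nabla u_j$ and $Lu_j$ are bounded. Minkowski's inequality gives
$$w_j^{1/q}-1\le H_j\le w_j^{1/q}+4^j.\tag{4.1}$$
On nonnegative functions, $R_{\tau_j}\le256R_{\tau_{j-1}}$, so $z_{j+1}\le z_j/8$. Also, $\frac12\min(z_j,A)\le u_j\le\min(z_j,A)$, and $u_j$ is an increasing function of $z_j$. Therefore
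$$u_{j+1}\le\min(u_j,z_j/8),\qquad z_j\le2u_j+2u_jz_j/A.\tag{4.2}$$

Fix $j\ge1$, and abbreviate
$$\tau=\tau_j,\quad\tau'=\tau_{j-1}=256\tau,\quad u=u_j,\quad z=z_j,\quad F=\tau|\nabla u|^2/u .$$

**Lemma 4.1.** *One has $P_{2\tau'}u\le2u$. Moreover, there is a bounded field $\zeta_j$, with $\delta\zeta_j$ bounded, such that*
$$\delta\zeta_j+P_{2\tau'}u\ge0.97\,u+\frac{uz}A+(q-2)F,\tag{4.3}$$
$$10^3m\,\frac{|\zeta_j|^2}{\tau u}\le\frac u{10}+3000\,mF,\tag{4.4}$$
$$|P_\tau\zeta_j|^2\le9\tau P_\tau(u^2).\tag{4.12}$$

*Proof.* The resolvent equation gives $\tau'Lw_j\le w_j$. The function $u^q$ is a concave increasing function of $w_j$ that vanishes at $0$. Hence $\tau'L(u^q)\le u^q$, that is,
$$-Lu\ge(q-1)\frac{|\nabla u|^2}u-\frac u{q\tau'}.\tag{4.5}$$
In particular, $P_su\le e^{s/(q\tau')}u\le2u$ for $s\le2\tau'$.

Let $Z_j$ be the field that Lemma 2.2 associates with $H_j$. By (4.1),
$$\sqrt\tau\,\delta Z_j\ge z-2\sqrt\tau\ge z-13\sqrt m .$$
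We take $\zeta_j=\eta_1+\eta_2+\eta_3$, where
$$\eta_1=\tau\nabla u,\qquad\eta_2=\int_0^{2\tau'}\nabla P_su\,ds,\qquad\eta_3=\frac{\sqrt\tau}A\,uZ_j .$$
By (4.5), $\delta\eta_1\ge(q-1)F-u/q$. Next, $\delta\eta_2=u-P_{2\tau'}u$. Finally, since $\sqrt\tau\,|\nabla u|\le(u+F)/2$,
$$\delta\eta_3=\frac{\sqrt\tau}A\big(u\,\delta Z_j-\nabla u\cdot Z_j\big)\ge\frac{uz}A-0.02\,u-F.$$
Adding these three relations gives (4.3).

Apply $P_s$ to (4.5) and integrate. This gives $(q-1)\int_0^{2\tau'}P_s(|\nabla u|^2/u)\,ds\le2u$. Hence
$$|\eta_2|^2\le\int_0^{2\tau'}P_su\,ds\int_0^{2\tau'}P_s\frac{|\nabla u|^2}u\,ds\le\frac{2048\,\tau u^2}{q-1}.$$
It follows that
$$\frac{|\zeta_j|^2}{\tau u}\le3\Big(F+\frac{2048\,u}{q-1}+\frac u{A^2}\Big),$$
which implies (4.4) by the choice of $q$ and $A$. Lastly, $|\eta_2|,|\eta_3|\le\sqrt\tau\,u$, and $|P_\tau\eta_1|^2\le\tau P_\tau(u^2)$ by (2.5). This proves (4.12). ∎

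The same weights dominate the increments.

**Lemma 4.2.** *There is a bounded closed $m$-form $S_j$ with $f_{j-1}+\delta S_j=R_\tau f$. With $b_j=256\sqrt\tau\,H_j$, one has $\sqrt\tau\max(|f_{j-1}|,|R_\tau f|)\le b_j$ and*
$$|S_j|+b_j\le\frac{\lambda z}{80}+e_j,\qquad\lambda=80C_0\sqrt m,\qquad e_j=100C_0\,m\,4^{-j},\tag{4.6}$$
*where $C_0\ge1$ is absolute.*

*Proof.* Since $\delta f=0$, we have $\delta dP_sf=-\partial_sP_sf$. So we may take
$$S_j=\int_0^\infty e^{-\sigma}\int_{\sigma\tau}^{(\sigma+2)\tau'}dP_sf\,ds\,d\sigma .$$
By (2.5) and Hölder's inequality,
$$|S_j|\le\int_0^\infty e^{2-s/\tau'}\sqrt{m/s}\,(P_s|f|^q)^{1/q}\,ds\lesssim\sqrt{m\tau}\,H_j .$$
Also, $|f_{j-1}|\le e^2R_{\tau'}|f|\le e^2H_j$ and $|R_\tau f|\le256H_j$. Now (4.6) follows from (4.1), because $\sqrt\tau\,4^j=100\sqrt m\,4^{-j}$. ∎

## 5. Completion of the proof of Theorem 1.1

Put $c_j=1+20\sum_{i>j}e_i$ and $\Gamma=\lambda A+c_0$, so that $A\le\Gamma\lesssim m$. Let $B=C_1m^2$, where $C_1$ is a large absolute constant, and let $\varepsilon_0=10^{-5}/B$.

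By weak* compactness, the equation $\delta\psi_*=f$ has a solution of least $L^\infty$ norm $K$. Let $0<\varepsilon\le\varepsilon_0$ with $\varepsilon K\le1$. We construct forms $Y_j$, $j\ge0$, such that
$$\delta Y_j=\varepsilon f_j,\qquad|Y_j|^2+2\varepsilon\big(\lambda P_{2\tau_j}u_{j+1}+c_j\big)\le1.\tag{5.1}$$

**Step 1: creating the reserve.** Take $\tau=\tau_0$, $Y=\varepsilon R_\tau\psi_*$ and $v=|Y|^2$. Then $v\le1$, and $\bar v\le1/4$ by Lemma 2.3. Lemma 2.2 gives $Z$ with $|Z|\le1$ and $\delta Z=v-\bar v$. Set
$$S=0,\quad b=\sqrt\tau H_1,\quad U=4\Gamma(1-v),\quad U'=\Gamma,\quad\kappa=\frac\Gamma{20},\quad\eta=4\Gamma Z+10\sqrt\tau Z_1 .$$
Since $10\sqrt\tau=A\le\Gamma$, we have $|\eta|\le5\Gamma$. Conditions (3.1) and (3.2) are then immediate. Moreover,
$$\delta\eta+U-U'-10b=4\Gamma(1-\bar v)-\Gamma-10\sqrt\tau\,\bar H_1\ge\Gamma,$$
while
$$10(\mathcal C-b)\le\frac\Gamma2+\frac{5000\,m\Gamma}\tau=\Gamma .$$
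Thus (3.3) holds. Proposition 3.1 gives $Y_0$ with $\delta Y_0=\varepsilon f_0$ and $|Y_0|^2+2\varepsilon\Gamma\le1$. Since $u_1\le A$, this proves (5.1) for $j=0$.

**Step 2: the induction.** Let $j\ge1$, and use the abbreviations of Section 4. Take $Y=Y_{j-1}$, $S=S_j$, $b=b_j$, and
$$U=\lambda P_{2\tau'}u+c_{j-1},\quad U'=\lambda u_{j+1}+c_j,\quad\kappa=\frac{\lambda u}{100}+e_j,\quad\eta=\lambda\zeta_j .$$
We have $U,U',\kappa\lesssim m$ and $|U-U'|\le2\lambda u+20e_j\le200\kappa$. By (4.12) and $u\le A$,
$$m|P_\tau\eta|^2\le900\,m\lambda A\,\tau P_\tau\kappa .$$
So (3.1) holds if $C_1$ is large. Condition (3.2) follows from the induction hypothesis and Lemma 4.2.

It remains to check (3.3). By (4.3) and (4.2),
$$\delta\eta+U-U'\ge\lambda\Big(0.97\,u+\frac{uz}A+(q-2)F-\frac z8\Big)+20e_j .$$
By (4.6) and (4.4),
$$10\,\mathcal C\le\lambda\Big(\frac z8+\frac u5+3001\,mF\Big)+20e_j .$$
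Since $z/4\le u/2+uz/(2A)$ by (4.2), condition (3.3) holds. Proposition 3.1 gives
$$Y_j=P_{2\tau_j}(Y_{j-1}+\varepsilon S_j)-\delta G_j,\tag{5.2}$$
which satisfies (5.1).

**Step 3: the $L^\infty$ bound.** Let $\psi$ be a weak* limit point of $\varepsilon^{-1}P_{\tau_J}Y_J$ as $J\to\infty$. Since $P_{\tau_J}f_J\to f$ in $L^2$ and $c_J\ge1$,
$$\delta\psi=f,\qquad\|\psi\|_\infty\le\varepsilon^{-1}\sqrt{1-2\varepsilon}.$$
If $K>1/\varepsilon_0$, the choice $\varepsilon=1/K$ would contradict the minimality of $K$. Hence $K\le1/\varepsilon_0$, and we may take $\varepsilon=\varepsilon_0$. This gives $\|\psi\|_\infty\lesssim m^2$.

**Step 4: regularity.** Let $p\ge q$ and $k=4N+2$. By Proposition 3.1, (4.12) and $u_j\le z_j$,
$$\|G_j\|_p\le6\varepsilon\lambda\tau_j\big(\|(|f|-4^j)_+\|_p+2^{-j^2}\big)\le6\varepsilon\lambda\tau_j\big(4^{-(k-1)j}\|f\|_{kp}^k+2^{-j^2}\big).$$
The $S_j$ are closed, so (5.2) gives
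$$dP_{\tau_J}Y_J=dP_{t_0}Y_0-\sum_{j=1}^Jd\delta P_{t_j}G_j,\qquad t_j=\tau_J+2\sum_{j<i\le J}\tau_i\ge\tau_{j+1}.$$
By Lemma 2.1, $L^Nd\delta P_t$ has norm at most $C_{m,N,p}t^{-N-1}$ on $L^p$, and $\|L^NdP_{t_0}Y_0\|_p\le C_{m,N,p}$. Therefore
$$\|L^NdP_{\tau_J}Y_J\|_p\le C_{m,N,p}\Big(1+\sum_{j\ge1}256^{Nj}\big(4^{-(4N+1)j}\|f\|_{kp}^k+2^{-j^2}\big)\Big).$$
The series converges, and (1.3) follows by weak lower semicontinuity. ∎

## 6. Solving Hodge systems with subgaussian data

Ledoux [21] proved that a smooth log-concave measure satisfying the logarithmic Sobolev inequality of Theorem 1.3 has
$$I(v)\ge c\rho^{-1}v\sqrt{\log(1/v)}\qquad(v\le1/2),$$
with $c>0$ absolute. Suppose that $\int e^{|f|^2}d\mu\le2$ and $\mu(E)=v$. Then $\exp\big((|f|^2-\log(2/v))_+\big)$ has average at most $2$ on $E$. So the $L^q$ average of $|f|$ on $E$ is $\lesssim\sqrt{q+\log(2/v)}$, and
$$[f]_q\lesssim\rho\sqrt m\,\|f\|_{\exp L^2}.\tag{6.1}$$

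*Proof of Theorem 1.2.* We first work on $\mathbb R^n$ with the standard Gaussian measure, whose Cheeger constant is absolute. Fix $t>0$. In this paragraph only, $C'$ may depend on $n$ and $t$. For $s\ge t$, Mehler's kernel is bounded by $C'e^{|x|^2/2}$, so
$$P_s|f|^2\le\log P_se^{|f|^2}\le C'(1+|x|^2).$$
On $m$-forms we have $\mathcal R=m\,\mathrm{Id}$. Together with (2.5), this gives $|dP_sf|\le C'e^{-s}(1+|x|)$. The smooth form $\varphi_t=\int_t^\infty dP_sf\,ds$ therefore grows at most linearly, and $\delta\varphi_t=P_tf$. Let $\chi\in C_c^\infty$ take values in $[0,1]$ and equal $1$ on the unit ball. Then
$$\big|\delta\big(\chi(\cdot/R)\varphi_t\big)-\chi(\cdot/R)P_tf\big|\le C'\mathbf 1_{\{|x|\ge R\}} .$$
The right-hand side tends to $0$ in $\exp L^2$.

Apply Theorem 1.1 and (6.1) to $\chi(\cdot/R)\varphi_t$, after normalization. Let $R\to\infty$, and then $t\to0$. A weak* limit $\psi$ satisfies
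$$\delta\psi=f,\qquad\|\psi\|_\infty\lesssim m^{5/2},\qquad\|L^Nd\psi\|_p\le C_{m,N,p}\quad\text{for all }N\text{ and all }p<\infty.\tag{6.2}$$

Now let $f$ be defined on $\mathbb R^{\mathbb N}$. Keep the components that involve only $dx_1,\dots,dx_n$, and take their conditional expectation given $x_1,\dots,x_n$. The resulting forms satisfy the hypotheses on $\mathbb R^n$, and they converge to $f$ in $L^2$. A weak* limit of the corresponding solutions satisfies (6.2) on $\mathbb R^{\mathbb N}$.

Finally, $\psi-\psi_0=(-L)^{-1}\delta d\psi$. On $l$-forms, $-L=\mathcal N+l$, where $\mathcal N$ is the number operator. Meyer's inequalities [22, Section 1.5] say that $\|(1+\mathcal N)^{k/2}\omega\|_p$ is equivalent to $\|\omega\|_{\mathbb D^{k,p}}$ for Hilbert-valued $\omega$, and that the divergence maps $\mathbb D^{k+1,p}$ into $\mathbb D^{k,p}$. Hence (6.2) bounds $\psi-\psi_0$ in every $\mathbb D^{k,p}$. The same inequalities give $\|\psi_0\|_{\mathbb D^{1,p}}\le C_{m,p}\|f\|_p$. ∎

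*Proof of Theorem 1.3.* Write $\mu=e^{-V}dx$. Let $\mu_s=e^{-V_s}dx$ be its convolution with the Gaussian measure of covariance $s\,\mathrm{Id}$. This measure is log-concave, and it satisfies the logarithmic Sobolev inequality with $\rho^2+s$ in place of $\rho^2$.

It is also admissible. Indeed, apart from the term $\mathrm{Id}/s$, the derivatives of $V_s$ of order at least two at $x$ are multiples of the cumulants of the density proportional to $e^{-V(y)-|x-y|^2/2s}$. These densities are uniformly strongly log-concave, so the cumulants are bounded in $x$.

Let $\beta$ be a smooth $m$-form with compact support in $\Omega$, and let $d^*$ be the unweighted codifferential. Apply Theorem 1.1 for $\mu_s$ to $\varphi=e^{V_s}\beta$, for which $\delta\varphi=e^{V_s}d^*\beta$. By (6.1),
$$\int\langle\beta,d\alpha\rangle\,dx=\int\langle\psi,d\alpha\rangle\,d\mu_s\lesssim m^{5/2}\sqrt{\rho^2+s}\;\|e^{V_s}d^*\beta\|_{\exp L^2(\mu_s)}\|d\alpha\|_{L^1(\mu_s)} .$$
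As $s\to0$, we have $V_s\to V$ locally uniformly in $\Omega$, and $\mu_s\to\mu$ weakly. So the inequality between the two outer terms holds for $\mu$.

By the Hahn–Banach theorem, the functional $e^Vd^*\beta\mapsto\int\langle\beta,d\alpha\rangle\,dx$ extends to the closure of the bounded forms in $\exp L^2(\mu)$. The dual of this space is $L\sqrt{\log L}(\mu)$. The form $\omega$ that represents the extension has the required bound, and $d\omega=d\alpha$ in $\Omega$. ∎

## 7. Estimating $K_{n,m}$

In this section the measure is Lebesgue measure, and $P_t=e^{t\Delta}$.

### 7.1. The lower bound

Let $n\ge4$, $k=n-m$ and $\rho=n^{-3/4}$. Write $x=(x',x'')\in\mathbb R^{m-1}\times\mathbb R^{k+1}$ and $dx'=dx_1\wedge\dots\wedge dx_{m-1}$. The unit sphere $\mathbb S^k\subset\{x'=0\}$ defines the form $T=x''\wedge dx'\,\mathcal H^k|_{\mathbb S^k}$, which is the exterior derivative of a compactly supported measure. Put
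$$\varphi=(1-|x'|/\rho)_+\,X\wedge dx',\qquad X=x''\min(1,|x''|^{-k-1}).$$
Then $\langle T,\varphi\rangle=|T|(\mathbb R^n)$. Truncating and mollifying $\varphi$, and mollifying $T$, we obtain $K_{n,m}\ge1/\|\delta\varphi\|_n$.

We have $\operatorname{div}X=(k+1)\mathbf 1_{\{|x''|<1\}}$ and $\int|X|^ndx''\le2\beta_{k+1}$. Hence
$$\|\delta\varphi\|_n\le(n+\rho^{-1})\big(2\rho^{m-1}\beta_{m-1}\beta_{k+1}\big)^{1/n}.$$
The unit ball of $\mathbb R^n$ contains the product of the balls of radii $n^{-1/2}$ and $(1-1/n)^{1/2}$ in the two factors. So $\beta_{m-1}\beta_{k+1}\le2n^{(m-1)/2}\beta_n$, and
$$K_{n,m}\ge\frac1{\|\delta\varphi\|_n}\ge\frac{n^{(m-1)/(4n)}}{4^{1/n}(1+n^{-1/4})}\,\Sigma_n .$$
This proves that the condition $m\log n/n\to0$ is necessary. Once (1.4) is known, it also proves the assertion about spheres.

### 7.2. An extremal cycle

Assume that $m\log n/n\to0$. It remains to prove (1.4), since the Hahn–Banach theorem then gives $K_{n,m}\le(1+o(1))\Sigma_n$. Fix $\theta\in(0,1/10)$. Below, "for large $n$" never depends on $\varphi$.

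Let $f=\delta\varphi$, normalized by $\Sigma_n\|f\|_n=1$. The case $f=0$ of (1.4) follows by a limit. Put
$$h_t=(P_t|f|^n)^{1/n},\qquad\ell_t=\log h_t,\qquad z_t=\sqrt t\,h_t .$$
Then $\Sigma_n\|h_t\|_n=1$, and
$$\partial_t\ell_t=\Delta\ell_t+n|\nabla\ell_t|^2,\qquad\nabla^2\ell_t\ge-\frac{\mathrm{Id}}{2nt},\qquad t|\nabla\ell_t|^2\le\frac1n\log\frac1{\Sigma_nz_t}.\tag{7.1}$$

The two inequalities are the flat case of Hamilton's estimates [16]. To check them, let $y$ have density proportional to $|f(y)|^ne^{-|x-y|^2/4t}$. Then
$$n\nabla\ell_t=\frac{\mathbb E(y-x)}{2t},\qquad n\nabla^2\ell_t=\frac{\operatorname{Cov}(y)}{4t^2}-\frac{\mathrm{Id}}{2t},\qquad\mathbb E\,e^{|x-y|^2/4t}=(\sqrt{4\pi}\,\Sigma_nz_t)^{-n},$$
and Jensen's inequality concludes. Since $f$ has compact support, $h_t$ has Gaussian decay and the derivatives of $\ell_t$ grow polynomially. This justifies the differentiations below.

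We now set
$$\lambda=24\sqrt m,\qquad A=\frac\theta\lambda,\qquad u_t=\frac{Az_t}{A+z_t},\qquad W_t=1+2\theta-\lambda u_t\in[1+\theta,1+2\theta],$$
and
$$c(t)=\sup\Big\{\langle T,P_t\varphi\rangle:\ dT=0,\ \int W_t\,d|T|\le1\Big\}.$$
We claim that, for large $n$, $c(t)<1$ for all $t>0$. Letting $t\to0$ then proves (1.4) with the factor $1+2\theta$.

Suppose that the claim fails. The function $c$ is continuous and tends to $0$ at infinity, so there is a largest $t$ with $c(t)=1$. After a dilation, this time is $1$. We drop the index when $t=1$; in particular $z=h$. By weak* compactness, the supremum is attained at some $T=\omega\nu$, where $\nu=|T|$ and $|\omega|=1$. The functional
$$\langle T',P_t\varphi\rangle-\int W_t\,d|T'|$$
is nonpositive for $t\ge1$ and $T'$ closed, and it vanishes at $(1,T)$.

First we vary $t$. As $T$ is closed, $\langle T,\Delta P_1\varphi\rangle=-\langle T,dP_1f\rangle$. By (2.5),
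$$\lambda\int\partial_tu\,d\nu\le\sqrt{m/2}\int h\,d\nu.\tag{7.2}$$

Next we pull $T$ back by the flow of a field $X\in C_c^\infty$. Write $Q=Q_\omega$. By Cartan's formula, the pairing with $P_1\varphi$ has derivative $\langle\iota_XT,P_1f\rangle$. By a change of variables, the weighted mass has derivative
$$\int\big(W\,Q:\nabla X-\operatorname{div}(WX)\big)\,d\nu .$$
The two derivatives are equal. Taking $X=\xi/W$ and using $|P_1f|\le h$, we get
$$\Big|\int(\operatorname{div}\xi-Q:\nabla\xi)\,d\nu\Big|\le\int|\xi|\,\frac{h+\lambda|\nabla u|}{1+\theta}\,d\nu.\tag{7.3}$$
By truncation, this holds for all smooth bounded $\xi$ with bounded gradient.

### 7.3. Estimate on $\{h\le A\}$

As a function of $\log z$, the weight $u$ has first derivative $a=A^2z/(A+z)^2$. Its second derivative is at most $a$ in absolute value. By (7.1) and (2.3), at $t=1$,
$$\partial_tu\ge\Delta u+\frac a2+(n-1)a|\nabla\ell|^2,\qquad Q:\nabla^2u\ge-\frac m{2n}a-a|\nabla\ell|^2 .$$
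Use (7.3) with $\xi=\nabla u=a\nabla\ell$. Since $\lambda a\le1$ and $ah^2\le A^2h$, we find, for large $n$,
$$\int\partial_tu\,d\nu\ge\int a\Big(\frac13+(n-3)|\nabla\ell|^2-h|\nabla\ell|\Big)d\nu\ge\int\Big(\frac a3-\frac{A^2h}{4(n-3)}\Big)d\nu .$$
With (7.2), this gives $8\int a\,d\nu\le\int h\,d\nu$. On $\{h\le A\}$ we have $a\ge h/4$. Therefore
$$\int_{\{h\le A\}}h\,d\nu\le\frac12\int h\,d\nu.\tag{7.4}$$

### 7.4. Estimate on $\{h>A\}$

Fix $\varepsilon\in(0,1)$, and let $\alpha\ge A$. Choose $\zeta\in C_c^\infty((1/2,4))$ with values in $[0,1]$ and equal to $1$ on $[1,2]$. Put
$$\chi=\zeta(h/\alpha)^2,\qquad\sigma=\chi\nu,\qquad M=\alpha\,\nu(\{\alpha/2\le h\le4\alpha\}).$$
The function $\chi$ has compact support. On this support, (7.1) gives
$$\lambda^2|\nabla\ell|^2\lesssim\frac mn\log\frac{Cn}\theta\longrightarrow0 .$$
So, for large $n$ and uniformly in $\alpha$, we have $\lambda|\nabla\ell|\le\varepsilon\theta$ there. It follows that $\lambda|\nabla u|\le\varepsilon h$ on the support of $\chi$, and that $|\nabla\chi|\lesssim\varepsilon\alpha\sqrt\chi$. Applying (7.3) to $\chi\xi$, we obtain, for all smooth $\xi$,
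$$\Big|\int(\operatorname{div}\xi-Q:\nabla\xi)\,d\sigma\Big|\le\int|\xi|\Big(\frac{h\chi}{1+\theta}+C\varepsilon\alpha\sqrt\chi\Big)d\nu.\tag{7.5}$$
Let $s=m/(\varepsilon\alpha)^2$ and $t_*=1+s/\varepsilon$.

**Step 1: the scalar Sobolev inequality.** Take $\xi=P_sX$ with $|X|\le1$. By (2.3), and by (2.5) applied to each component,
$$|Q:\nabla\xi|\le\sqrt{m/s}=\varepsilon\alpha .$$
So (7.5) gives
$$\|\nabla P_s\sigma\|_1\le\frac1{1+\theta}\int h\,d\sigma+C\varepsilon M .$$
By Hölder's inequality and the sharp Sobolev inequality $\|g\|_{n/(n-1)}\le\Sigma_n\|\nabla g\|_1$, the left-hand side is at least $\int P_sh_{t_*}\,d\sigma$.

Since $\Delta\ell_{t_*}\ge-1/(2t_*)$, we have $P_sh_{t_*}\ge\exp(P_s\ell_{t_*})\ge e^{-\varepsilon/2}h_{t_*}$. Using $\int h\,d\sigma\le4M$, we conclude that
$$\int h_{t_*}\,d\sigma\le\frac1{1+\theta}\int h\,d\sigma+C\varepsilon M.\tag{7.6}$$

**Step 2: monotonicity.** Choose a smooth function $\Psi$ with $\Psi(y)=e^y$ for $e^y\le4\alpha$, and with
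$$\Psi(y)\le e^y,\qquad0\le\Psi''\le\Psi'\le8\alpha$$
everywhere. It suffices to take for $\Psi'(y)$ a smooth concave truncation of the identity, evaluated at $e^y$. Put $g_t=\Psi(\ell_t)$. By (7.1),
$$\partial_tg_t\ge\Delta g_t+(n-1)\Psi'|\nabla\ell_t|^2,\qquad Q:\nabla^2g_t\ge-\frac m{2nt}\Psi' .$$
Apply (7.5) to $\xi=\nabla g_t$. This gives
$$\frac d{dt}\int g_t\,d\sigma\ge\int\Psi'\Big((n-1)\chi|\nabla\ell_t|^2-C\alpha\sqrt\chi\,|\nabla\ell_t|-\frac{m\chi}{2nt}\Big)d\nu\ge-CM\Big(\frac{\alpha^2}n+\frac m{nt}\Big).$$
Integrate over $[1,t_*]$. Since $g_1=h$ on the support of $\sigma$,
$$\int h\,d\sigma\le\int h_{t_*}\,d\sigma+CM\,\frac mn\big(\varepsilon^{-3}+\log t_*\big).\tag{7.7}$$
We have $t_*\lesssim m^2\varepsilon^{-3}\theta^{-2}$. So the last term is at most $\varepsilon M$ for large $n$, uniformly in $\alpha$.

### 7.5. Conclusion

Inequalities (7.6) and (7.7) give $\theta\int h\,d\sigma\lesssim\varepsilon M$. Sum this over $\alpha=2^jA$, $j\ge0$:
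$$\int_{\{h>A\}}h\,d\nu\le\frac{C\varepsilon}\theta\int h\,d\nu .$$
Choose $\varepsilon=\theta/(4C)$. Since $0<\int h\,d\nu<\infty$, this contradicts (7.4). The claim of Section 7.2 follows, and Theorem 1.4 is proved. ∎
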